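\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\G}{\mathbb G}
\newcommand{\WW}{\mathbb W}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ot}{\otimes}

\title{Concentration functions on locally compact quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kalantar proved that the convolution powers of an irreducible state on an infinite discrete quantum group tend to zero strongly on $c_0(\G)$. We prove this on every non-compact locally compact quantum group for every spread-out irreducible state. We prove it for all irreducible states, singular or not, if $C_0(\G)$ or $C_0(\widehat\G)$ has a central approximate unit, or if $\G$ is not unimodular. This contains the known discrete, co-commutative and classical cases, and proves the classical case without any structure theory of locally compact groups. For discrete quantum groups we also obtain optimal general rates of decay.
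\end{abstract}

\maketitle

\section{Introduction}

Let $\G$ be a locally compact quantum group and let $\Pi\colon C_0^u(\G)\to C_0(\G)$ be the reducing morphism. For a state $\mu$ on $C_0^u(\G)$, write $\mu^n$ for its convolution powers, and $\mu\star x=(\mu\ot\id)\Delta(x)$ and $x\star\mu=(\id\ot\mu)\Delta(x)$ for its convolution operators.

We call $\mu$ \emph{irreducible} if for every $a\ge0$ with $\Pi(a)\neq0$ there is $n\ge1$ with $\mu^n(a)>0$. This covers irreducibility in the usual sense on any of $C_0^u(\G)$, $C_0(\G)$ and $L^\infty(\G)$. We call $\mu$ \emph{spread out} if some $\mu^m$ dominates a non-zero positive element of $L^1(\G)$. We say that $\mu$ \emph{scatters} if
\[
\|\mu^n\star x\|\to0\quad\text{and}\quad\|x\star\mu^n\|\to0\qquad\text{for all }x\in C_0(\G).
\]
The \emph{concentration function problem} asks whether irreducible states on non-compact $\G$ scatter.

\subsection*{Previous results}
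The answer was known to be positive in three cases.
\begin{itemize}
\item \emph{Locally compact groups.} Hofmann and Mukherjea \cite{HM} treated a large class. Jaworski, Rosenblatt and Willis \cite{JRW} completed the solution using the structure theory of totally disconnected groups.
\item \emph{Discrete quantum groups}, by Kalantar \cite{K1}, with no rate. Remark~1 of that paper indicates an extension to spread-out states when $L^\infty(\G)$ has a non-zero central abelian projection.
\item \emph{Duals of locally compact groups}, by Kalantar \cite{K2}. He notes there that neither the classical proof nor the discrete one extends to general quantum groups.
\end{itemize}
For general $\G$, the best result I know is weak$^*$ convergence to zero of the Ces\`aro averages of $(\mu^n)$, due to Kalantar, Neufang and Ruan \cite{KNR}; see also \cite{NSSS}. Rates of decay are known for groups \cite{VSC,R,CR}. Growth and return probabilities on discrete quantum groups were studied by Banica and Vergnioux \cite{BV}.

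\subsection*{New results}
In all three theorems, $\G$ is non-compact and $\mu$ is irreducible. The first has no further hypothesis.

\begin{theorem}\label{A}
The powers $\mu^n$ tend to $0$ weak$^*$ on $C_0^u(\G)$. Moreover, $\|\omega\star(\mu^n\star x)\|\to0$ for all $\omega\in L^1(\G)$ and $x\in C_0(\G)$.
\end{theorem}

A \emph{central approximate unit} of a $C^*$-algebra is an approximate unit consisting of central positive contractions.

\begin{theorem}\label{B}
The state $\mu$ scatters if any one of the following holds:
\begin{enumerate}
\item[(i)] $\mu$ is spread out;
\item[(ii)] $\|\mu^k-\mu^l\|<2$ for some $k\ne l$;
\item[(iii)] $\G$ is not unimodular;
\item[(iv)] $C_0(\widehat\G)$ has a central approximate unit;
\item[(v)] $C_0(\G)$ has a central approximate unit.
\end{enumerate}
\end{theorem}

By (i), the theorem of \cite{K1} holds for irreducible states in $L^1(\G)$ on \emph{every} non-compact locally compact quantum group. Case (iv) contains the co-commutative case. Case (v) contains both the classical and the discrete case. It also covers, for example, Drinfeld doubles of compact quantum groups $\mathbb K$, for which $C_0(\G)=C(\mathbb K)\ot c_0(\widehat{\mathbb K})$.

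Now let $\G$ be discrete, so that $\ell^\infty(\G)=\prod_\alpha M_{n_\alpha}$, where $\alpha$ runs over the irreducible representations of $\widehat\G$. For a finite set $S$ of these, let $S^r$ be the set of constituents of $r$-fold tensor products of members of $S$. Put $v_S(r)=\sum_{\alpha\in S^r}n_\alpha^2$. Call $\G$ \emph{locally finite} if $\bigcup_rS^r$ is finite for every finite $S$.

\begin{theorem}\label{C}
Let $\G$ be discrete and let $x\in c_0(\G)$ be finitely supported.
\begin{enumerate}
\item[(a)] If $\G$ is not locally finite, then $\|\mu^n\star x\|=O(n^{-1/2})$.
\item[(b)] Let $\G$ be unimodular, $S$ finite and $c,d>0$. If $v_S(r)\ge cr^d$ for all $r$, then $\|\mu^n\star x\|=O(n^{-d/2})$. If $v_S$ grows exponentially, then $\|\mu^n\star x\|=O(\exp(-c'n^{1/3}))$ for some $c'>0$.
\item[(c)] If $\G$ is locally finite, there is no general rate. For every positive sequence $a_n\to0$ there is a faithful state $\nu$ with $\|\nu^n\star p_0\|\ge a_n$ infinitely often, where $p_0$ is the support of the counit.
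\end{enumerate}
\end{theorem}

The exponents $1/2$ and $d/2$ (for integer $d$) are attained by simple random walks on $\mathbb Z$ and $\mathbb Z^d$.

I do not settle the concentration function problem in complete generality. What remains open is the case where all five conditions of Theorem~\ref{B} fail. There I prove only Theorem~\ref{A}.

\section{Preliminaries}

We use the following standard facts from \cite{KV,KV2,Ku}; for convolution operators see also \cite{KNR,NSSS,SV}. Put $M=L^\infty(\G)$, $A=C_0(\G)$, $A^u=C_0^u(\G)$ and $\hat A=C_0(\widehat\G)$. Non-compactness means that $A$ has no unit. Functionals and non-degenerate homomorphisms are extended strictly to multiplier algebras, which we denote by $\mathcal M(\cdot)$. We write $\omega_{\xi,\eta}=\langle\,\cdot\,\xi,\eta\rangle$ and $\omega_\xi=\omega_{\xi,\xi}$.

Let $\varphi$ be the left Haar weight, with GNS space $H$, GNS map $\Lambda$ and modular conjugation $J$. The vectors $\Lambda(f)$ with $f\in A_+$ and $\varphi(f)<\infty$ are total in $H$. The anti-automorphism $j(y)=Jy^*J$ of $B(H)$ fixes the centre of $M$ pointwise. The unitary antipodes $R$ of $M$ and $R_u$ of $A^u$ are involutive $*$-anti-automorphisms which flip the coproducts, and $\Pi R_u=R\Pi$.

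The multiplicative unitary $W$ satisfies $\Delta(x)=W^*(1\ot x)W$. It has a unitary lift $\WW\in\mathcal M(A^u\ot\hat A)$ with $(\Pi\ot\id)\WW=W$ and
\begin{equation}\label{W}
(\Delta_u\ot\id)\WW=\WW_{13}\WW_{23},\quad
(\id\ot\hat\Delta)\WW=\WW_{13}\WW_{12},\quad
(R_u\ot j)\WW=\WW .
\end{equation}
For $\nu\in(A^u)^*$ and $x\in M$ put
\[
\lambda(\nu)=(\nu\ot\id)\WW,\quad P^u_\nu=(\nu\ot\id)\Delta_u,\quad
P_\nu x=\nu\star x=(\nu\ot\id)\big(\WW^*(1\ot x)\WW\big).
\]
Then $\lambda$ is a contractive homomorphism for convolution. The space $L^1(\G)$ is an ideal of $(A^u)^*$, and $\lambda(L^1(\G))$ is dense in $\hat A$. Also
\[
P_\nu\Pi=\Pi P^u_\nu,\qquad P_{\nu\star\nu'}=P_{\nu'}P_\nu,\qquad \Delta P_\nu=(P_\nu\ot\id)\Delta .
\]
If $\nu$ is a state, then $P_\nu$ is a normal unital completely positive map of $M$ which preserves $\varphi$, and $\Lambda(P_\nu x)=\lambda(\nu)^*\Lambda(x)$. The elements $a_{\beta,\beta'}=(\id\ot\omega_{\beta,\beta'})(\WW^*)$, for $\beta,\beta'\in H$, span a dense subspace of $A^u$. For states $\nu$, \eqref{W} gives
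\begin{equation}\label{coef}
P^u_\nu(a_{\beta,\beta'})=a_{\lambda(\nu)^*\beta,\beta'} .
\end{equation}

Put $\check\nu=\nu\circ R_u$. Then $x\star\nu=RP_{\check\nu}R(x)$. All our hypotheses are invariant under $\mu\mapsto\check\mu$, so it suffices to treat left convolution.

From now on $\G$ is non-compact and $\mu$ is irreducible. We write
\[
P=P_\mu,\qquad T=\lambda(\mu),\qquad W_m=(\pi_m\ot\id)\WW,
\]
where $(H_m,\pi_m,\zeta_m)$ is the GNS triple of $\mu^m$. Let $D\subset\mathcal M(A^u)$ be the intersection of the multiplicative domains of the states $\mu^m$, $m\ge1$. Thus $D$ is a $C^*$-algebra on which every $\mu^m$ is a character. An element $d$ lies in $D$ exactly when each $\zeta_m$ is an eigenvector of both $\pi_m(d)$ and $\pi_m(d)^*$.

\begin{lemma}\label{irr}
\textup{(a)} If $0\ne b\in A_+$, then $\sum_{m\ge1}2^{-m}P^mb$ is strictly positive in $A$.

\textup{(b)} If $d\in D$, then $\|\Pi(d)\|\le\limsup_m|\mu^m(d)|$.
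\end{lemma}

\begin{proof}
Let $\nu$ be a state, and let $a\in A^u_+$ with $\Pi(a)\ne0$. The positive element $(\id\ot\nu)\Delta_u(a)$ has image $RP_{\check\nu}R\Pi(a)$ in $A$. This is non-zero, since $P_{\check\nu}$ preserves the faithful weight $\varphi$. By irreducibility, $(\mu^m\star\nu)(a)>0$ for some $m\ge1$. Letting $\nu$ run over the states of $A$ gives (a).

Taking $\nu=\mu^N$ shows that $\mu^m(a)>0$ for arbitrarily large $m$. The same holds for positive multipliers $a$ with $\Pi(a)\ne0$, since such an $a$ dominates an element of $A^u_+$ with non-zero image. If $t>\limsup|\mu^m(d)|$, then $a=(d^*d-t^2)_+$ satisfies $\mu^m(a)=0$ for all large $m$. Hence $\Pi(a)=0$, which proves (b).
\end{proof}

\begin{lemma}\label{equiv}
The following are equivalent: $T^{*n}\to0$ strongly on $H$; $(P_\mu^u)^n\to0$ strongly on $A^u$; $P^n\to0$ strongly on $A$.
\end{lemma}

\begin{proof}
The first implies the second by \eqref{coef}, and the second clearly implies the third. The third implies the first because
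\[
\|T^{*n}\Lambda(f)\|^2=\varphi\big((P^nf)^2\big)\le\|P^nf\|\,\varphi(f)
\]
for $f\in A_+$ with $\varphi(f)<\infty$.
\end{proof}

\begin{lemma}\label{asym}
Let $\eta\in H$, $\eta_n=T^{*n}\eta$ and $m\ge1$. Then
\begin{equation}\label{var}
\|W_m^*(\zeta_m\ot\eta_n)-\zeta_m\ot\eta_{n+m}\|^2=\|\eta_n\|^2-\|\eta_{n+m}\|^2\xrightarrow[n\to\infty]{}0 .
\end{equation}
If $f\in A_+$, $\gamma$ is a continuous function and $\xi_n=\gamma(P^nf)\eta_n$, then also
\begin{equation}\label{var2}
\|W_m^*(\zeta_m\ot\xi_n)-\zeta_m\ot\xi_{n+m}\|\xrightarrow[n\to\infty]{}0 .
\end{equation}
\end{lemma}

\begin{proof}
The vector $\zeta_m\ot\eta_{n+m}$ is the orthogonal projection of $W_m^*(\zeta_m\ot\eta_n)$ onto $\zeta_m\ot H$, and $\|\eta_n\|$ is non-increasing. This gives \eqref{var}.

Put $\iota v=\zeta_m\ot v$ and $\alpha(x)=W_m^*(1\ot x)W_m$. For $x=\Pi(a_{\beta,\beta'})$ we have
\[
\alpha(P^nx)=(\id\ot\id\ot\omega_{T^{*n}\beta,\beta'})\big(W_{23}^*(W_m)_{13}^*\big).
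\]
So \eqref{var}, applied to $\beta$, gives $\|\alpha(P^nx)\iota-\iota P^{n+m}x\|\to0$. By density this holds for all $x\in A$. Passing to polynomials and then to uniform limits gives
\[
\|\alpha(\gamma(P^nf))\iota-\iota\gamma(P^{n+m}f)\|\to0 .
\]
Finally, $W_m^*\iota\xi_n=\alpha(\gamma(P^nf))W_m^*\iota\eta_n$, so \eqref{var} yields \eqref{var2}.
\end{proof}

\section{Proof of Theorem \ref{A}}

We begin with an observation. Let $\varrho$ be a non-degenerate representation of $\hat A$, and let $\xi$ be a vector such that
\begin{equation}\label{unit}
\|\varrho(T)^m\xi\|=\|\varrho(T)^{*m}\xi\|=\|\xi\|\qquad(m\ge1).
\end{equation}
The unitary $(\pi_m\ot\varrho)\WW$ compresses to $\varrho(T)^m$ on vectors of the form $\zeta_m\ot v$. By \eqref{unit} it must send $\zeta_m\ot\xi$ to $\zeta_m\ot\varrho(T)^m\xi$, and similarly for its adjoint. Hence
\begin{equation}\label{s}
s_\xi:=(\id\ot\omega_\xi\varrho)\WW\in D,\qquad \mu^m(s_\xi)=\langle\varrho(T)^m\xi,\xi\rangle .
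\end{equation}
If $\xi\ne0$ then $\Pi(s_\xi)\ne0$, because $\lambda(L^1(\G))$ is dense in $\hat A$.

\begin{lemma}\label{weak}
$T^n\to0$ in the weak operator topology.
\end{lemma}

\begin{proof}
By Foguel's theorem \cite{F}, the powers of a Hilbert space contraction tend weakly to zero if it has no non-zero reducing subspace on which it is unitary. Suppose that $T$ has such a subspace, and take $\xi\neq0$ in it. With $\varrho$ the identity representation, $s_\xi\in D\cap A^u$. So $C=\Pi(D\cap A^u)$ is a non-zero $C^*$-subalgebra of $A$. By Lemma~\ref{irr}(b) it is commutative, say $C=C_0(Y)$.

For $d\in D\cap A^u$, the Schwarz inequality gives
\[
\mu^m\big((P_\mu^ud)^*P_\mu^ud\big)\le\mu^{m+1}(d^*d)=|\mu^m(P_\mu^ud)|^2,
\]
and likewise for $d^*$. Hence $P^u_\mu$ preserves $D\cap A^u$. For $d,d'\in D\cap A^u$, every $\mu^m$ vanishes on $P^u_\mu(dd')-P^u_\mu(d)P^u_\mu(d')$. By Lemma~\ref{irr}(b), $P$ therefore restricts to a $*$-endomorphism of $C$.

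Each character $\chi\in Y$ extends to a state of $A$. By Lemma~\ref{irr}(a), for every non-zero $b\in C_+$ there is $m\ge1$ with $\chi(P^mb)>0$. So $\Theta(\chi)=\chi\circ P$ defines a continuous map $Y\to Y$, and every orbit $\{\Theta^m\chi:m\ge1\}$ is dense.

Take a non-empty relatively compact open set $O\subset Y$. By compactness, $\overline O\subset\bigcup_{m=1}^N\Theta^{-m}(O)$ for some $N$. The orbit of a point of $O$ therefore stays in the compact set $\bigcup_{m=0}^N\Theta^m(\overline O)$. Hence $Y$ is compact and $C$ has a unit. By Lemma~\ref{irr}(a), $C$ contains a strictly positive element of $A$, so the unit of $C$ is a unit of $A$. This is a contradiction.
\end{proof}

\begin{lemma}\label{escape}
$\|aT^{*n}\eta\|\to0$ for all $a\in\hat A$ and $\eta\in H$.
\end{lemma}

\begin{proof}
Put $\eta_n=T^{*n}\eta$. Fix a free ultrafilter $\mathcal U$, and let $B(H)$ act diagonally on the Hilbert space ultrapower $H^{\mathcal U}$. For $k\in\mathbb Z$ put $\tilde\eta_k=(\eta_{n+k})_{n\to\mathcal U}$. These vectors have equal norms and $T^*\tilde\eta_k=\tilde\eta_{k+1}$. Since $T$ is a contraction, it follows that $T\tilde\eta_{k+1}=\tilde\eta_k$.

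Let $B$ be the strong limit of the decreasing sequence $T^nT^{*n}$. By Lemma~\ref{weak},
\[
\langle\tilde\eta_k,\tilde\eta_{k+m}\rangle=\langle B\eta,T^{*m}\eta\rangle\xrightarrow[m\to\infty]{}0 .
\]
Thus $\tilde\eta_m\to0$ weakly.

Let $E$ be the projection onto the closed span of $\hat AH^{\mathcal U}$. It commutes with $\mathcal M(\hat A)$, which contains $T$. Let $\varrho$ be the non-degenerate representation of $\hat A$ on $EH^{\mathcal U}$. Its strict extension is the restriction of the diagonal action. So $\xi=E\tilde\eta_0$ satisfies \eqref{unit}, and \eqref{s} gives
\[
\mu^m(s_\xi)=\langle T^m\xi,\tilde\eta_0\rangle=\langle\xi,\tilde\eta_m\rangle\to0 .
\]
By Lemma~\ref{irr}(b), $\Pi(s_\xi)=0$, so $\xi=0$. Therefore $\lim_{\mathcal U}\|a\eta_n\|=\|a\xi\|=0$. As $\mathcal U$ was arbitrary, the lemma follows.
\end{proof}

Since $\mu^n(a_{\beta,\beta'})=\langle T^{*n}\beta,\beta'\rangle$, Lemma~\ref{weak} gives the first assertion of Theorem~\ref{A}. For a state $\omega\in L^1(\G)$, \eqref{coef} and Lemma~\ref{escape} give
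\[
\|P_\omega P^n\Pi(a_{\beta,\beta'})\|\le\|\lambda(\omega)^*T^{*n}\beta\|\,\|\beta'\|\to0 .
\]
The second assertion follows by linearity and density. \qed

\section{Proof of Theorem \ref{B}, cases (i)--(iv)}\label{easy}

\subsection*{Case (i)}
Write $\mu^m=c\omega+(1-c)\nu$ with $0<c\le1$ and states $\omega\in L^1(\G)$ and $\nu$. Since $L^1(\G)$ is an ideal, $\mu^{mk}=\omega_k+(1-c)^k\nu^k$ with $\omega_k\in L^1(\G)$. By Theorem~\ref{A},
\[
\lim_n\|P^nx\|=\lim_n\|P^{mk}P^nx\|\le(1-c)^k\|x\|
\]
for every $k$ and every $x\in A$. \qed

\subsection*{Case (ii)}
Suppose that $T^{*n}\eta\not\to0$ for some $\eta$. The vectors $\tilde\eta_k$ in the proof of Lemma~\ref{escape} span a non-zero reducing subspace on which $T$ is a unitary whose powers tend weakly to zero. This unitary has no eigenvectors, so its spectrum is infinite. Hence $\Sigma=\operatorname{sp}(T)\cap\mathbb T$ is infinite.

Since $T$ is a contraction, a point $z\in\mathbb T$ lies in $\Sigma$ if and only if it is a limit of values $\omega(T)$, with $\omega$ a normal state of $L^\infty(\widehat\G)$. Given two such states $\omega,\omega'$, put $s=(\id\ot\omega)\WW$, $s'=(\id\ot\omega')\WW$ and $\omega''=(\omega\ot\omega')\hat\Delta$. Then $\omega''(T)=\mu(s's)$ by \eqref{W}. By the Cauchy--Schwarz inequality,
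\[
|\omega''(T)-z\omega'(T)|^2\le\mu(|s-z|^2)\le2-2\operatorname{Re}\big(\bar z\,\omega(T)\big).
\]
So $\Sigma$ is closed under multiplication. An infinite closed subsemigroup of $\mathbb T$ equals $\mathbb T$. Hence $\|\mu^k-\mu^l\|\ge\|T^k-T^l\|=2$ for all $k\ne l$, contrary to (ii). Now apply Lemma~\ref{equiv}. \qed

\subsection*{Case (iii)}
The modular element $\delta\ne1$ lifts to a strictly positive element $\delta_u$ affiliated with $A^u$, with $\Delta_u(\delta_u)=\delta_u\ot\delta_u$ \cite{Ku}. Let $\sigma$ be the distribution of $\log\delta_u$ under $\mu$. Its distribution under $\mu^n$ is $\sigma^{*n}$, and for $g\in C_c(\mathbb R)$,
\[
P^n\big(g(\log\delta)\big)=g_n(\log\delta),\qquad g_n(t)=\int g(s+t)\,d\sigma^{*n}(s).
\]
The spectrum of $\log\delta$ is not $\{0\}$, and it is symmetric since $R(\delta)=\delta^{-1}$. If $\sigma$ were a point mass at $t_0$, we could therefore find $g\ge0$ vanishing on $\{nt_0:n\ge1\}$ with $g(\log\delta)\ne0$. This would contradict irreducibility.

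For a probability measure $\sigma$ on $\mathbb R$ that is not a point mass, the Kolmogorov--Rogozin inequality \cite{Ro} gives $\sup_t\sigma^{*n}(t+I)=O(n^{-1/2})$ for every bounded interval $I$. Hence
\begin{equation}\label{KR}
\|P^nx\|=O(n^{-1/2})\quad\text{whenever }0\le x\le g(\log\delta)\text{ for some }g\in C_c(\mathbb R).
\end{equation}
Since $\log\delta$ is affiliated with $A$, every $x\in A_+$ is a norm limit of elements $g(\log\delta)\,x\,g(\log\delta)$ with $g\in C_c(\mathbb R)_+$, and \eqref{KR} applies to these. \qed

\subsection*{Case (iv)}
A central approximate unit $(e_i)$ of $\hat A$ commutes with $T$. By Lemma~\ref{escape}, $T^{*n}e_i\eta=e_iT^{*n}\eta\to0$. The vectors $e_i\eta$ are dense in $H$, so Lemma~\ref{equiv} applies. \qed

\section{Proof of Theorem \ref{B}, case (v)}\label{central}

For a group, the idea is as follows. If scattering fails, the points where $P^nf$ is not small all have nearly the same word length. Multiplying such a point on the left by the inverse of a typical $m$-step increment gives a point where $P^{n+m}f$ is not small. By irreducibility, this shortens the word with probability bounded below. So these points return to a compact set infinitely often, contradicting $\mu^n\to0$ weak$^*$. We carry this out with central projections in place of subsets.

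\subsection{Products of central projections}
Let $(e_i)$ be a central approximate unit of $A$. By a \emph{set} we mean a central projection of $M$. A set $p$ is \emph{bounded} if $p\le a$ for some $a\in A_+$. In that case $\|(1-e_i)p\|\to0$, so the quotient $Ap$ of $A$ is unital, with unit $p$. The sets $1_{[t,1]}(e_i)$, $t>0$, are bounded. Put $\check p=R(p)$. Boundedness is preserved by finite joins and by $p\mapsto\check p$.

For sets $p,q$, the map $x\mapsto\Delta(x)(p\ot q)$ is a normal $*$-homomorphism of $M$. Define the \emph{product} $p\cdot q$ to be its support. Thus the map is isometric on $(p\cdot q)M$, and $p\cdot q$ is the least set $r$ with $\Delta(r)\ge p\ot q$.

This product is monotone in both variables, and it is associative by coassociativity. A product of non-zero sets is non-zero, and $R(p\cdot q)=\check q\cdot\check p$. Powers of sets always refer to this product.

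\begin{lemma}\label{sets}
Let $p,q,r,K$ be sets.
\begin{enumerate}
\item[(a)] If $p$ and $q$ are bounded, then so is $p\cdot q$.
\item[(b)] $(p\cdot q)\wedge r=0$ if and only if $p\wedge(r\cdot\check q)=0$.
\item[(c)] $\|qP_\rho(K)\|\le\rho(K\cdot\check q)$ for every normal state $\rho$.
\item[(d)] If $K=\check K\ne0$, then $p\le p\cdot K^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $\Delta$ is non-degenerate, $\|\Delta(1-e_i)(p\ot q)\|<1/2$ for large $i$. The set $E=1_{[1/2,1]}(e_i)$ satisfies $1-E\le2(1-e_i)$. So the projection $\Delta(1-E)(p\ot q)$ has norm less than $1$, and $p\cdot q\le E$.

(b) The condition $(p\cdot q)\wedge r=0$ means $\Delta(r)(p\ot q)=0$, that is, $(1\ot r)W(p\ot q)=0$. Apply $R\ot j$, which fixes $W$, and use that $\check p\ot1$ commutes with $W$. The condition becomes $(1\ot q)W(\check p\ot r)=0$. Thus
\[
(p\cdot q)\wedge r=0\iff(\check p\cdot r)\wedge q=0 .
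\]
Applying $R$, then this equivalence, then $R$ again, we get
\[
(p\cdot q)\wedge r=0\iff(\check q\cdot\check p)\wedge\check r=0\iff(q\cdot\check r)\wedge\check p=0\iff(r\cdot\check q)\wedge p=0 .
\]

(c) Take $p=1-K\cdot\check q$ and $r=K$ in (b). This gives $\Delta(K)(1\ot q)\le(K\cdot\check q)\ot q$. Now apply $\rho\ot\id$.

(d) Put $q=p\wedge(1-p\cdot K^2)$. By (b), $(q\cdot K)\wedge(p\cdot K)=0$. Since $q\le p$, we get $q\cdot K=0$, so $q=0$.
\end{proof}

\begin{lemma}\label{inward}
Let $U$ be a set dominating a non-zero $b\in A_+$, and let $L$ be a bounded set. There are $N\ge1$ and $c>0$ such that $Q=\sum_{m=1}^NP_{\check\mu}^m$ satisfies
\[
Q(U\cdot p)\ge c\,(L\cdot p)\qquad\text{for every set }p .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{irr}(a) for $\check\mu$, the element $\sum_m2^{-m}P_{\check\mu}^mb$ is strictly positive. Its image in the unital quotient $AL$ is therefore invertible. Truncating the sum gives $N$ and $c$ with $Q(U)\ge cL$. Then
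\[
\Delta\big(Q(U\cdot p)\big)=(Q\ot\id)\Delta(U\cdot p)\ge Q(U)\ot p\ge c\,L\ot p .
\]
The claim follows because the homomorphism $x\mapsto\Delta(x)(L\ot p)$ is faithful on $(L\cdot p)M$.
\end{proof}

\subsection{The proof}
Suppose that $P^n$ does not tend to $0$ strongly on $A$.

\medskip\noindent\emph{Step 1: cutting off small values.}
By Lemma~\ref{equiv}, there is $f\in A$ with $0\le f\le1$ and $\varphi(f)<\infty$ such that $f_n=P^nf$ satisfies $\varphi(f_n^2)\ge2c_0$ for all $n$, for some $c_0>0$. Fix $0<\theta<1/4$ with $3\theta\varphi(f)\le c_0$. Choose a continuous $\gamma\colon[0,1]\to[0,1]$ which is $0$ on $[0,2\theta]$ and $1$ on $[3\theta,1]$.

Put $\xi_n=\gamma(f_n)\Lambda(f_n)$, and let $F_n$ be the central support of $\gamma(f_n)$. Since $\Lambda(f_n)=T^{*n}\Lambda(f)$, these vectors satisfy \eqref{var2}. Moreover,
\begin{equation}\label{xi}
F_n\xi_n=\xi_n,\qquad\|\xi_n\|^2\ge\varphi(f_n^2)-3\theta\varphi(f_n)\ge c_0 .
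\end{equation}
In particular $F_n\neq0$. For every set $q$ we have $q\gamma(f_n)=\gamma(qf_n)$, so
\begin{equation}\label{heavy}
q\wedge F_n\ne0\quad\Longrightarrow\quad\|qf_n\|>2\theta .
\end{equation}

\medskip\noindent\emph{Step 2: almost full concentration.}
We use a version of the classical zero--one dichotomy for concentration functions (compare \cite{Cs}). For $x\in A_+$ let $\ell(x)=\lim_n\|P^nx\|$. Let $\ell_*>0$ be the supremum of $\ell$ over positive contractions. Then $\ell(x)=\ell(P^nx)\le\ell_*\|P^nx\|$, so $\ell(x)\le\ell_*\ell(x)$. Hence $\ell_*=1$. Fix $x\in A$ with $0\le x\le1$ and $\ell(x)>1-\theta/2$.

Fix a normal state $\omega$. Then $P_\omega(e_i)\to1$ strictly. For positive contractions $a,b$ one has $\|a+b\|\le1+\|a^{1/2}b^{1/2}\|$. Using this with $b=1-P_\omega(e_i)$, we can choose $i$ such that
\[
P_\omega(e_i)\ge a-\theta/4\quad\text{for }a\in\{f,Pf,x\},\qquad\text{and}\qquad\|(1-e_i)f\|<\theta .
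\]
Let $E=1_{[\theta/4,1]}(e_i)$ and $K=E\vee\check E$. Then $K=\check K$ is bounded and $K\ge e_i-\theta/4$. Also $\|(1-E)f\|<2\theta$, so $F_0\le K$ by \eqref{heavy}.

The states $\rho_n=\omega\star\mu^n$ are normal. The elements $y_n=P_{\rho_n}(K)=P^nP_\omega(K)$ satisfy
\begin{equation}\label{y}
y_n\ge f_n-\theta/2,\qquad y_n\ge f_{n+1}-\theta/2,\qquad\|y_n\|>1-\theta .
\end{equation}

\medskip\noindent\emph{Step 3: bounded diameter.}
We claim that
\begin{equation}\label{diam}
F_n\vee F_{n+1}\le q\cdot K^4\qquad\text{for every non-zero set }q\le F_n .
\end{equation}
Let $Z_n$ be the central support of $1_{(1-\theta,1]}(y_n)$, which is non-zero by \eqref{y}. Take any non-zero sets $q\le F_n\vee F_{n+1}$ and $q'\le Z_n$. By Lemma~\ref{sets}(c), \eqref{heavy} and \eqref{y},
\[
\rho_n(K\cdot R(q))\ge\|qy_n\|>\theta,\qquad\rho_n(K\cdot R(q'))\ge\|q'y_n\|>1-\theta .
\]
So the central projections $K\cdot R(q)$ and $K\cdot R(q')$ have non-zero meet. Applying $R$ gives $(q\cdot K)\wedge(q'\cdot K)\ne0$. By Lemma~\ref{sets}(b),
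\[
q'\wedge(q\cdot K^2)\ne0\qquad\text{and}\qquad q\wedge(q'\cdot K^2)\ne0 .
\]
Since $q'$ is arbitrary, the first relation gives $Z_n\le q\cdot K^2$. Since $q$ is arbitrary, the second gives $F_n\vee F_{n+1}\le Z_n\cdot K^2$. Together these prove \eqref{diam}.

\medskip\noindent\emph{Step 4: the word length decreases.}
Put $U=K\vee K^4$. By Lemma~\ref{sets}(a),(d), the sets $U^r$ are bounded and increase with $r$. By \eqref{diam} and induction, $F_n\le U^{n+1}$. So we may define
\[
r_n=\min\{r\ge1:F_n\wedge U^r\ne0\}.
\]
Taking $q=F_n\wedge U^{r_n}$ in \eqref{diam} gives
\begin{equation}\label{ball}
F_n\le U^{r_n+1}.
\end{equation}

The set $U$ dominates the non-zero element $\gamma(f)\in A_+$. Apply Lemma~\ref{inward} with $L=U^3$ and $p=U^{r-2}$. We obtain $N$ and $c>0$, independent of $r$, with
\begin{equation}\label{drift}
\sum_{m=1}^NP_{\check\mu}^m(U^{r-1})\ge c\,U^{r+1}\qquad(r\ge3).
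\end{equation}
For any set $p$, applying $R_u\ot j$ to $\WW^*(1\ot p)\WW$ and using \eqref{W} gives
\[
j\big(P_{\check\mu}^m(p)\big)=(\mu^m\ot\id)\big(\WW(1\ot p)\WW^*\big).
\]
Suppose $r_n\ge3$. Apply $j$ to \eqref{drift} with $r=r_n$, and evaluate at $\omega_{\xi_n}$. By \eqref{xi} and \eqref{ball},
\[
\sum_{m=1}^N\big\|(1\ot U^{r_n-1})W_m^*(\zeta_m\ot\xi_n)\big\|^2\ge cc_0 .
\]
By \eqref{var2}, there is $n_0$ such that
\[
\sum_{m=1}^N\|U^{r_n-1}\xi_{n+m}\|^2>0\qquad\text{whenever }n\ge n_0\text{ and }r_n\ge3 .
\]
For each such $n$ there is therefore $m\ge1$ with $r_{n+m}\le r_n-1$. Iterating from any $n\ge n_0$, we reach an index $n'\ge n$ with $r_{n'}\le2$. By \eqref{heavy},
\begin{equation}\label{return}
\|U^2f_n\|>2\theta\qquad\text{for infinitely many }n .
\end{equation}

\medskip\noindent\emph{Step 5: the contradiction.}
Choose $a\in A_+$ with $U^2\le a$, and choose a lift $\tilde f\in A^u$ of $f$. The element $X=(1\ot a^{1/2})(\id\ot\Pi)\Delta_u(\tilde f)$ lies in $A^u\ot A$. By Theorem~\ref{A}, $\mu^n\to0$ weak$^*$. Approximating $X$ by sums of elementary tensors, we get
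\[
\|U^2f_n\|\le\|a^{1/2}f_n\|=\|(\mu^n\ot\id)X\|\to0 .
\]
This contradicts \eqref{return}. \qed

\section{Proof of Theorem \ref{C}}

Let $\G$ be discrete, with counit $\varepsilon$. The sets of Section~\ref{central} are now sets of irreducible representations, and their product is the fusion product. By Lemma~\ref{irr}(a), each finitely supported $x\ge0$ is dominated by a multiple of $\sum_{m=1}^NP^mp_0$ for some $N$. So in (a) and (b) it suffices to take $x=p_0$. Constants $C$ below do not depend on $n$, $r$, $\xi$ or $b$.

\subsection*{Part (b)}
We adapt the averaging argument of Coulhon and Saloff-Coste \cite{CSC} and Nash's method (see \cite{VSC}). As $\G$ is unimodular, $\varphi=\sum_\alpha n_\alpha\operatorname{Tr}_\alpha$ is a two-sided invariant trace, and $v(r):=v_S(r)=\varphi(S^r)$. Put $\eta=\Lambda(p_0)$. The Haar state of $\widehat\G$ is $h=\omega_\eta$. It is a trace, and $h(\lambda(\kappa))=\kappa(p_0)$ for $\kappa\in\ell^1(\G)$.

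Put $\eta_n=T^{*n}\eta$ and $u_n=\|\eta_n\|^2=h(T^nT^{*n})\in(0,1]$. For each state $\kappa$, the Cauchy--Schwarz inequality and traciality give $\kappa(P^{2n}p_0)=h(T^{2n}\lambda(\kappa))\le u_n$. Hence
\begin{equation}\label{sup}
\|P^{2n+1}p_0\|\le\|P^{2n}p_0\|\le u_n ,
\end{equation}
and it remains to bound the non-increasing sequence $(u_n)$.

\medskip\noindent\emph{A Nash inequality.}
For $\xi\in H$ put $Y=Y_\xi=(\id\ot\omega_\xi)(2-W-W^*)\in M_+$. Then $\langle Y\beta,\beta\rangle=\|(W-1)(\beta\ot\xi)\|^2$ for $\beta\in H$. In particular $\|\xi-\lambda(\kappa)^*\xi\|^2\le\kappa(Y)$ for every state $\kappa$. For $w\in H\ot H$,
\begin{align*}
\langle\Delta(Y)w,w\rangle^{1/2}&=\|(W_{13}W_{23}-1)(w\ot\xi)\|\\
&\le\langle(Y\ot1)w,w\rangle^{1/2}+\langle(1\ot Y)w,w\rangle^{1/2}.
\end{align*}
It follows that $p\mapsto\|pY\|^{1/2}$ is subadditive for the product of sets, and that $\kappa\mapsto\kappa(Y)^{1/2}$ is subadditive for convolution of states.

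By irreducibility, $\sum_{k=1}^N\mu^k$ is faithful on the finite-dimensional algebra $SM$ for some $N$. Hence $\|SY\|\le C\sum_{k=1}^N\mu^k(Y)$. The two subadditivity properties now give
\[
\|S^rY\|\le Cr^2\mu(Y).
\]

Let $\kappa_r=\varphi(S^r\,\cdot\,)/v(r)$, and let $b\in M_+$ with $\varphi(b)<\infty$. Right invariance gives $P_{\kappa_r}b\le\varphi(b)/v(r)$. So
\[
\|\lambda(\kappa_r)^*\Lambda(b)\|^2=\varphi\big((P_{\kappa_r}b)^2\big)\le\varphi(b)^2/v(r).
\]
Since $\kappa_r(Y)\le\|S^rY\|$, we obtain
\begin{equation}\label{nash}
\|\Lambda(b)\|^2\le Cr^2\mu(Y_{\Lambda(b)})+2\varphi(b)^2/v(r)\qquad(r\ge1).
\end{equation}

\medskip\noindent\emph{Application to the walk.}
Choose $m\geq1$ with $\mu^m(p_0)>0$. Then $\mu^m\ge t\varepsilon$ for some $0<t<1$, so $T^{*m}=t+(1-t)T'$ with $T'$ a contraction. The inequality
\[
\|t\xi+(1-t)T'\xi\|^2\le\|\xi\|^2-t(1-t)\|\xi-T'\xi\|^2
\]
gives $\|\eta_{n+m}-\eta_n\|^2\le\frac{1-t}{t}(u_n-u_{n+m})$.

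Take $b=\sum_{k=n}^{n+m-1}P^kp_0$. Then $\varphi(b)=m$, and $\|\Lambda(b)\|^2\ge u_n$ because $\varphi$ is a trace. By \eqref{var},
\begin{align*}
\mu(Y_{\Lambda(b)})^{1/2}&=\|W_1^*(\zeta_1\ot\Lambda(b))-\zeta_1\ot\Lambda(b)\|\\
&\le\sum_{k=n}^{n+m-1}(u_k-u_{k+1})^{1/2}+\|\eta_{n+m}-\eta_n\|\le C(u_n-u_{n+m})^{1/2}.
\end{align*}
So \eqref{nash} gives a constant $C_1\ge1$ with
\begin{equation}\label{rec}
u_n\le C_1r^2(u_n-u_{n+m})+C_1/v(r)\qquad(n\ge0,\ r\ge1).
\end{equation}

If $v(r)\ge cr^d$, take $r=\lceil(2C_1/(cu_n))^{1/d}\rceil$ in \eqref{rec}. This gives $u_n-u_{n+m}\ge c_1u_n^{1+2/d}$ with $c_1>0$ independent of $n$. By convexity, $u_{n+m}^{-2/d}-u_n^{-2/d}\ge2c_1/d$. Hence $u_n=O(n^{-d/2})$.

For fixed $r$, \eqref{rec} can be rewritten as
\[
u_{n+m}-\frac{C_1}{v(r)}\le\Big(1-\frac1{C_1r^2}\Big)\Big(u_n-\frac{C_1}{v(r)}\Big).
\]
So $u_{km}\le\exp(-k/(C_1r^2))+C_1/v(r)$. If $v$ grows exponentially, take $r=\lceil k^{1/3}\rceil$. Together with \eqref{sup}, this proves (b).

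\subsection*{Part (a)}
If $\G$ is not unimodular, \eqref{KR} applies to $p_0$, because $\delta p_0=p_0$. Suppose that $\G$ is unimodular and not locally finite. Choose a finite $S\ge p_0$ with $\bigcup_rS^r$ infinite. The sets $S^r$ then increase strictly, so $v_S(r)\ge r$. Apply (b) with $d=1$.

\subsection*{Part (c)}
Since $\G$ carries an irreducible state, $\widehat\G$ has only countably many irreducible representations. So $\G$ is an increasing union of finite quantum subgroups $\G_k$, $k\ge1$. Let $h_k$ be their Haar states, viewed as states on $c_0(\G)$. Then $h_k\star h_l=h_{\max(k,l)}$, and $b_k=h_k(p_0)=1/\dim\ell^\infty(\G_k)$ is non-increasing.

Choose $1\le n_1<n_2<\cdots$ with $a_{n_k}\le b_k/2$. Put $t_0=1$ and $t_k=1/(2n_k)$. The state $\nu=\sum_{k\ge1}(t_{k-1}-t_k)h_k$ is faithful. Keeping only the first $k$ terms of this sum gives
\[
\|\nu^{n_k}\star p_0\|\ge\nu^{n_k}(p_0)\ge(1-t_k)^{n_k}b_k\ge b_k/2\ge a_{n_k}.
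\]
This completes the proof. \qed

\end{document}
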